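\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\expl}{expl}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{CFR$^+$ and Alternating Updates:\\ A Faster Variant and a Tight Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known bound on the exploitability of CFR$^+$ after $t$ iterations has order $t^{-1/2}$. We give a variant with exploitability $O(1/t)$ in every finite two player zero-sum game with perfect recall. It keeps regret-matching$^+$ and alternating updates, and needs no step size. We also show that the algorithm has to change for the exponent to improve: for every $\epsilon>0$ there is a $4\times4$ matrix game on which CFR$^+$ itself converges no faster than $t^{-1/2-\epsilon}$.
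\end{abstract}

\section{Introduction}

CFR$^+$ (Tammelin, 2014) is the self-play algorithm behind the solution of heads-up limit Texas Hold'em (Bowling et al., 2015). Unlike the original CFR (Zinkevich et al., 2007), it keeps stored regrets non-negative, lets the players take turns updating, and gives later iterations more weight. Farina et al.\ (2019a) found that the first analysis did not account for taking turns. Burch, Moravcik, and Schmid (2019) closed the gap and proved an exploitability bound of $2|\I|l\sqrt{k/t}$, for a game with $|\I|$ information sets, utility range $l$, and at most $k$ actions per decision.

That exponent is still the best known for CFR$^+$ (see Nguyen et al., 2026), although there were reasons to expect better. A small matrix game presented as a slow case has a measured rate near $t^{-3/4}$ (Farina et al., 2019b), and alternating gradient descent-ascent has a $1/t$ rate in all matrix games (Nan et al., 2026). Li and Huang (2026) describe the corresponding question for regret-matching as open.

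Faster rates are known for other algorithms. First-order methods reach $1/t$ in extensive form games (Hoda et al., 2010). So do relatives of CFR$^+$ that use a step size, together with an inner fixed point computation (Farina et al., 2023) or a projection over the whole strategy space (Chakrabarti et al., 2024). The closest results to ours use predictive forms of regret-matching$^+$ with no step size. Nguyen et al.\ (2026) prove $1/t$ rates for two of these in matrix games with alternating updates. Zhang et al.\ (2025) prove a $1/t$ rate in extensive form games, and Sullins and Kash (2026) extend it to alternating updates. Both of these extensive form results assume an equilibrium in which each player reaches all of their own information sets. This assumption fails whenever an action that no equilibrium uses is followed by another decision of the same player.

We prove two results. The first is a $1/t$ bound, with no assumption on the equilibria, for a variant we call look-ahead CFR$^+$. It splits decisions into two-way choices, changes the strategies at which counterfactual values are evaluated, and averages uniformly. The rate holds with the usual initial regrets of zero. With a positive initial value the bound is $6|\I|D\lceil\log_2k\rceil^2l/t$, where $D$ bounds the number of decisions a player makes in one play. The second result is that $1/2$ is the best possible exponent for unmodified CFR$^+$, even if the constant may depend arbitrarily on the game.

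\section{Definitions}

We mostly use the notation of Burch et al.\ (2019). All norms are Euclidean, $x^+\defeq\max(x,0)$ componentwise, and $\ln^+x\defeq(\ln x)^+$.

\subsection{Regret-Matching$^+$}

Given value vectors $v^0,v^1,\dots$ over a finite set of actions, regret-matching$^+$ stores
\begin{align}
q^0\defeq\alpha\one,\qquad q^{t+1}\defeq(q^t+r^t)^+,\qquad r^t\defeq v^t-(\sigma^t\cdot v^t)\one. \label{eq:rm}
\end{align}
Its policy is $\sigma^t\defeq q^t/(\one\cdot q^t)$, or the uniform policy if $q^t=0$. The standard initial value is $\alpha=0$, and we allow any $\alpha\ge0$. We will track the norm, the improvement, and, when there are two actions, the movement:
\begin{align*}
\rho^t\defeq\|q^t\|,\qquad \delta^t\defeq(\sigma^{t+1}-\sigma^t)\cdot v^t,\qquad m^t\defeq|\sigma^{t+1}_1-\sigma^t_1|=|\sigma^{t+1}_2-\sigma^t_2|.
\end{align*}

\subsection{Extensive Form Games}

Games are finite, two player, and zero-sum, with perfect recall. A state $h$ is a sequence of actions, $ha$ extends $h$ by action $a$, and $h\sqsubseteq j$ means that $h$ is a prefix of $j$. The actor at $h$ is $p(h)$, which is Player 1, Player 2, or chance. Terminal states $z$ have utilities $u_1(z)=-u_2(z)$, with range $l\defeq\max_{z,z'}(u_1(z)-u_1(z'))$.

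Player $p$ has information sets $\I_p$, and $\I\defeq\I_1\cup\I_2$. We discard decisions with a single action, and assume $\I\ne\emptyset$ and $l>0$. Each information set has at most $k$ actions, and each player acts at most $D$ times on any path.

A strategy $\sigma$ for Player $p$ gives a distribution $\sigma(I)$ at each $I\in\I_p$, also written $\sigma(h)$ for $h\in I$. Let $\pi^\sigma(h)$ be the product of the probabilities of Player $p$'s actions in $h$, and let $\pi^\sigma(z\mid h)$ be the same product over the path from $h$ to $z$. The product for chance is $\pi_c(h)$. By perfect recall, $\pi^\sigma(h)$ has a common value $\pi^\sigma(I)$ for all $h\in I\in\I_p$.

Linear combinations of strategies always mean linear combinations of the vectors $\pi^\sigma$. A convex combination is again a strategy. If $o$ is any linear combination of opponent strategies, the utility and counterfactual values of Player $p$ are
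\begin{align}
U_p(\sigma,o)&\defeq\sum_z\pi_c(z)\pi^o(z)\pi^\sigma(z)u_p(z),\nonumber\\
v^{\sigma,o}(I)_a&\defeq\sum_{h\in I}\sum_{z\sqsupseteq ha}\pi_c(z)\pi^o(z)\pi^\sigma(z\mid ha)u_p(z). \label{eq:cfv}
\end{align}
We use $x$ and $y$ for strategies of Players 1 and 2, and write $u(x,y)\defeq U_1(x,y)=-U_2(y,x)$, which is bilinear. Exploitability is
\[
\expl(x,y)\defeq\max_{x'}u(x',y)-\min_{y'}u(x,y').
\]

A game is \emph{binary} if $k=2$. Every game has a \emph{binary form}. For each $I$, choose a balanced binary tree whose leaves are the actions of $I$, and substitute it for every state in $I$. The copies of each inner node form a new information set. This replaces $I$ by at most $k-1$ information sets, on at most $\lceil\log_2k\rceil$ levels. It preserves perfect recall and the set of vectors $\pi^\sigma$ on the original states, so it preserves exploitability.

\subsection{CFR$^+$ and Look-Ahead CFR$^+$}

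Both algorithms run regret-matching$^+$ at every information set, which gives current strategies $\sigma^t_1=x^t$ and $\sigma^t_2=y^t$. CFR$^+$ has $\alpha=0$, uses the values $v^{x^t,y^t}(I)$ for Player 1 and $v^{y^t,x^{t+1}}(I)$ for Player 2, and outputs
\begin{align}
\frac{2}{t^2+t}\sum_{i=0}^{t-1}(i+1)\,(x^{i+1},y^i). \label{eq:linear}
\end{align}

Look-ahead CFR$^+$ runs on the binary form of the game. At $I\in\I_p$ it uses the values
\begin{align}
v^t(I)\defeq v^{\sigma^{t+1}_p,\,o^t_p}(I),\qquad o^t_1\defeq y^t,\qquad o^t_2\defeq3x^{t+1}-2x^t, \label{eq:values}
\end{align}
and it outputs
\begin{align}
(\bar x^t,\bar y^t)\defeq\frac1t\sum_{i=0}^{t-1}(x^{i+1},y^i). \label{eq:uniform}
\end{align}
Equation~\ref{eq:values} is not circular, because $v^{\sigma,o}(I)$ depends on $\sigma$ only strictly below $I$. We update a player's information sets from the leaves upward, and each one passes $\sigma^{t+1}(I)\cdot v^t(I)$ to its parent, where CFR$^+$ would pass $\sigma^t(I)\cdot v^t(I)$. As in CFR$^+$, an iteration takes time linear in the size of the game.

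Extrapolating one player's strategy is an idea from primal-dual methods (Chambolle \& Pock, 2011). Passing updated values upward is familiar from mirror descent on game trees, whose relationship to CFR is studied by Liu et al.\ (2022).

\section{Theoretical Results}

Burch et al.\ (2019) bound exploitability by regret minus the improvement made by Player 1, and then drop the improvement after showing that it is non-negative. We will instead use the improvement to pay for other terms. The starting point is a bound in which regret is measured against the strategy produced by each update. Define the gains and the interaction term
\begin{align*}
g^i_p\defeq U_p(\sigma^{i+1}_p,o^i_p)-U_p(\sigma^i_p,o^i_p),\qquad c^i\defeq u(x^{i+1}-x^i,\,y^{i+1}-y^i).
\end{align*}

\begin{theorem}\label{thm:folk}
Suppose that $\sum_{i=0}^{t-1}\bigl(U_p(\sigma,o^i_p)-U_p(\sigma^{i+1}_p,o^i_p)\bigr)\le R_p$ for each Player $p$ and each of their strategies $\sigma$. Then
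\[
t\expl(\bar x^t,\bar y^t)\le R_1+R_2+\tfrac72l-\sum_{i=0}^{t-1}\Bigl(\tfrac12(g^i_1+g^i_2)+3c^i\Bigr).
\]
\end{theorem}
\begin{proof}
For any $x$ and $y$, adding the two hypotheses gives
\begin{align}
\sum_{i=0}^{t-1}\bigl(u(x,y^i)-u(o^i_2,y)\bigr)\le R_1+R_2+\sum_{i=0}^{t-1}\bigl(u(x^{i+1},y^i)-u(o^i_2,y^{i+1})\bigr). \label{eq:added}
\end{align}
Since $\sum_io^i_2=t\bar x^t+2(x^t-x^0)$, the left side is at least $t\bigl(u(x,\bar y^t)-u(\bar x^t,y)\bigr)-2l$. For the right side, fix $i$ and write $u_{ab}\defeq u(x^{i+a},y^{i+b})$. Then
\[
g^i_1=u_{10}-u_{00},\qquad g^i_2=3u_{10}-2u_{00}-3u_{11}+2u_{01},\qquad c^i=u_{11}-u_{10}-u_{01}+u_{00},
\]
so term $i$ of the last sum in Equation~\ref{eq:added} is
\[
u_{10}-3u_{11}+2u_{01}=\tfrac32(u_{00}-u_{11})-\tfrac12(g^i_1+g^i_2)-3c^i.
\]
The terms $\frac32(u_{00}-u_{11})$ telescope to at most $\frac32l$. Maximising over $x$ and $y$ gives the result.
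\end{proof}

Sections~\ref{sec:rm} and~\ref{sec:upper} bound the right side independently of $t$. Section~\ref{sec:lower} gives the lower bound for CFR$^+$.

\subsection{Regret-Matching$^+$ Properties}\label{sec:rm}

We first collect some one-step inequalities. Monotonicity of $\rho^t$ appears in Zhang et al.\ (2025). The bound $\rho^{t+1}-\rho^t\le\delta^t$ is the two action case of a theorem of Dewasurendra and Jayawardhana (2026). With $k$ actions their bound has a sharp factor of $\sqrt{k-1}$, which is our reason for using the binary form. Related bounds on movement are given by Grand-Cl\'ement and Kroer (2024) and Sullins and Kash (2026). We include a proof of the form we need.

\begin{lemma}\label{lem:step}
For regret-matching$^+$ with two actions and any values,
\[
0\le\rho^{t+1}-\rho^t\le\delta^t\le2(\rho^{t+1}-\rho^t)\qquad\text{and}\qquad\rho^{t+1}(m^t)^2\le\delta^t.
\]
\end{lemma}
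\begin{proof}
Drop the index $t$, and use primes for $t+1$. From $q\cdot r=0$, $q\ge0$, and $q'\ge q+r$, we get
\begin{align}
q'\cdot q\ge\rho^2, \label{eq:inner}
\end{align}
so $\rho'\ge\rho$. If $q'=0$, every quantity in the lemma is zero. Otherwise let $S\defeq\one\cdot q'\ge\rho'$. Because $r_a=q'_a-q_a$ whenever $q'_a>0$,
\begin{align}
S\delta=q'\cdot r=\rho'^2-q'\cdot q. \label{eq:gain}
\end{align}
Equations~\ref{eq:inner} and~\ref{eq:gain} give $\delta\le(\rho'^2-\rho^2)/\rho'\le2(\rho'-\rho)$. For the lower bound there are two cases.
\begin{enumerate}
\item One component of $q'$ is zero. Then $S=\rho'$ and $q'\cdot q\le\rho'\rho$, so $\delta\ge\rho'-\rho$.
\item Both components are positive. Then $q'=q+r$, so $S\delta=\rho'^2-\rho^2$. Some action has $r_a\le0$, and hence $q'_a\le\rho$. The other component is at most $\rho'$, so $S\le\rho+\rho'$ and $\delta\ge\rho'-\rho$.
\end{enumerate}
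Finally, $\sigma_2q_1=\sigma_1q_2$ gives $S(\sigma'_1-\sigma_1)=\sigma_2(q'_1-q_1)-\sigma_1(q'_2-q_2)$. Therefore
\begin{align*}
S^2m^2\le\|q'-q\|^2\le\rho'^2-q'\cdot q&=S\delta&&\text{by Eqs.~\ref{eq:inner}, \ref{eq:gain}}
\end{align*}
and $\rho'm^2\le Sm^2\le\delta$.
\end{proof}

Summing over time shows that the updated policies have bounded regret. It also shows that improvement eventually outweighs any fixed multiple of the squared movement.

\begin{corollary}\label{cor:sums}
Consider regret-matching$^+$ with two actions. Let $\Gamma>0$, and let $\rho_*>0$ be a lower bound on all non-zero $\rho^i$. Then for every $t$ and action $a$,
\begin{align}
\sum_{i=0}^{t-1}(v^i_a-\sigma^{i+1}\cdot v^i)&\le\alpha/2, \label{eq:lookahead}\\
\sum_{i=0}^{t-1}\bigl(\Gamma(m^i)^2-\delta^i\bigr)^+&\le\Gamma/4+2\Gamma\ln^+(\Gamma/\rho_*). \label{eq:movement}
\end{align}
The term $\Gamma/4$ can be omitted if $\alpha>0$.
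\end{corollary}
\begin{proof}
By Equation~\ref{eq:rm} and Lemma~\ref{lem:step},
\[
v^i_a-\sigma^{i+1}\cdot v^i=r^i_a-\delta^i\le(q^{i+1}_a-q^i_a)-(\rho^{i+1}-\rho^i).
\]
As $q^t_a\le\rho^t$, the sum is at most $\rho^0-q^0_a=(\sqrt2-1)\alpha\le\alpha/2$.

By Lemma~\ref{lem:step}, a term of Equation~\ref{eq:movement} can be positive only if $0<\rho^{i+1}<\Gamma$. At most one such step has $\rho^i=0$, and none does if $\alpha>0$. That step starts from the uniform policy, so $(m^i)^2\le1/4$. Every other such step has
\[
(m^i)^2\le2(1-\rho^i/\rho^{i+1})\le2\ln(\rho^{i+1}/\rho^i).
\]
The norm is non-decreasing, so these bounds sum to at most $2\ln^+(\Gamma/\rho_*)$.
\end{proof}

\subsection{Look-Ahead CFR$^+$ Properties}\label{sec:upper}

We move from information sets to the whole game with the standard identity behind the CFR regret decomposition (Zinkevich et al., 2007; Farina et al., 2019a). It remains valid when $o$ has negative coefficients.

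\begin{lemma}\label{lem:difference}
For Player $p$ strategies $\sigma,\sigma'$ and any linear combination $o$ of opponent strategies,
\[
U_p(\sigma,o)-U_p(\sigma',o)=\sum_{I\in\I_p}\pi^\sigma(I)\bigl(\sigma(I)-\sigma'(I)\bigr)\cdot v^{\sigma',o}(I).
\]
\end{lemma}
\begin{proof}
Changing the factors of a product one at a time gives
\begin{align}
\pi^\sigma(z)-\pi^{\sigma'}(z)=\sum_{ha\sqsubseteq z,\ p(h)=p}\pi^\sigma(h)\bigl(\sigma(h)_a-\sigma'(h)_a\bigr)\pi^{\sigma'}(z\mid ha). \label{eq:telescope}
\end{align}
Multiply by $\pi_c(z)\pi^o(z)u_p(z)$, sum over $z$, and apply Equation~\ref{eq:cfv}.
\end{proof}

Taking $\sigma=\sigma^i_p$, $\sigma'=\sigma^{i+1}_p$, and $o=o^i_p$, the gain in look-ahead CFR$^+$ is
\begin{align}
g^i_p=\sum_{I\in\I_p}\pi^i(I)\,\delta^i(I),\qquad\text{where }\pi^i(I)\defeq\pi^{\sigma^i_p}(I). \label{eq:treegain}
\end{align}
Improvement at an unreached information set contributes nothing to this sum. The next lemma bounds the interaction term using the same weights $\pi^i(I)$, which is why we need no assumption about reach.

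\begin{lemma}\label{lem:cross}
In a binary game, $|c^i|\le Dl\sum_{I\in\I}\pi^i(I)\,m^i(I)^2$.
\end{lemma}
\begin{proof}
Write $m$ for $m^i$, and let $\Delta_p(z)\defeq\pi^{\sigma^{i+1}_p}(z)-\pi^{\sigma^i_p}(z)$. Then $c^i=\sum_z\pi_c\Delta_1\Delta_2u_1$. Since $\sum_z\pi_c\Delta_1\Delta_2=1-1-1+1=0$, we may subtract the midpoint of the utilities, which gives
\[
|c^i|\le\frac l2\sum_z\pi_c|\Delta_1\Delta_2|.
\]
For a non-negative function $f$ on information sets, with $I(h)$ the set containing $h$, let
\[
K_p[f](z)\defeq\sum_{ha\sqsubseteq z,\ p(h)=p}\pi^{\sigma^i_p}(h)\,f(I(h))\,\pi^{\sigma^{i+1}_p}(z\mid ha).
\]
At every $z$,
\begin{align*}
|\Delta_p|&\le K_p[m]\le\sqrt{K_p[1]K_p[m^2]}&&\text{by Eq.~\ref{eq:telescope}, Cauchy--Schwarz}\\
|\Delta_1\Delta_2|&\le\tfrac12\bigl(K_1[m^2]K_2[1]+K_1[1]K_2[m^2]\bigr)&&\text{by AM--GM.}
\end{align*}
By symmetry, it is enough to show that $\sum_z\pi_cK_1[m^2]K_2[1]\le4D\sum_{I\in\I_1}\pi^i(I)m(I)^2$.

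Fix $I\in\I_1$ and one of its actions $a$. Let $\tilde x$ play the actions leading to $I$, play $a$ at $I$, and follow $x^{i+1}$ elsewhere. Then $\pi^{x^{i+1}}(z\mid ha)=\pi^{\tilde x}(z)$ whenever $h\in I$ and $ha\sqsubseteq z$. So the contribution of $a$ to the coefficient of $\pi^i(I)m(I)^2$ is at most
\[
\sum_z\pi_c(z)\pi^{\tilde x}(z)K_2[1](z)=2\sum_{j:\,p(j)=2}\pi_c(j)\pi^{\tilde x}(j)\pi^{y^i}(j)\le2D.
\]
The equality holds because, after each of the two actions at $j$, the continuation probabilities under $(\tilde x,y^{i+1})$ sum to one. The last sum is the expected number of Player 2 decisions under $(\tilde x,y^i)$. Adding the two actions at $I$ gives $4D$.
\end{proof}

We can now bound exploitability. Let $\rho_*$ be the smallest non-zero value of $\rho^i(I)$ over all $I$ and all $i\ge0$. It exists because there are finitely many sequences and each is non-decreasing, and it does not depend on $t$. If every norm is always zero, take $\rho_*=6Dl$. When $\alpha>0$ we have $\rho_*=\sqrt2\alpha$.

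\begin{theorem}\label{thm:upper}
In any binary game, look-ahead CFR$^+$ with $0\le\alpha\le5Dl$ satisfies, for all $t\ge1$,
\[
\expl(\bar x^t,\bar y^t)\le\frac{6|\I|Dl}{t}\Bigl(1+\ln^+\frac{6Dl}{\rho_*}\Bigr).
\]
\end{theorem}
\begin{proof}
For any Player $p$ strategy $\sigma$, Lemma~\ref{lem:difference} and Equations~\ref{eq:values} and~\ref{eq:lookahead} give
\begin{align}
\sum_{i=0}^{t-1}\bigl(U_p(\sigma,o^i_p)-U_p(\sigma^{i+1}_p,o^i_p)\bigr)\le\frac\alpha2\sum_{I\in\I_p}\pi^\sigma(I). \label{eq:treeregret}
\end{align}
So Theorem~\ref{thm:folk} applies with $R_p=\alpha|\I_p|/2$. With $\Gamma\defeq6Dl$,
\begin{align*}
-\sum_{i=0}^{t-1}\Bigl(\tfrac12(g^i_1+g^i_2)+3c^i\Bigr)
&\le\frac12\sum_{I\in\I}\sum_{i=0}^{t-1}\pi^i(I)\bigl(\Gamma m^i(I)^2-\delta^i(I)\bigr)&&\text{by Eq.~\ref{eq:treegain}, Lemma~\ref{lem:cross}}\\
&\le|\I|Dl\Bigl(\tfrac34+6\ln^+\frac{6Dl}{\rho_*}\Bigr)&&\text{by $0\le\pi^i(I)\le1$, Eq.~\ref{eq:movement}.}
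\end{align*}
If $\alpha=0$ then $R_1+R_2=0$. If $\alpha>0$ then the term $\frac34$ is absent and $R_1+R_2\le\frac52|\I|Dl$. In both cases the result follows from $\frac72l\le\frac72|\I|Dl$.
\end{proof}

\begin{corollary}\label{cor:general}
In any game, look-ahead CFR$^+$ with $\alpha=0$ has exploitability $O(1/t)$. With $\alpha=5D\lceil\log_2k\rceil l$, its exploitability is at most $6|\I|D\lceil\log_2k\rceil^2l/t$, where $\I$, $D$, and $k$ refer to the original game.
\end{corollary}
\begin{proof}
A player acts at most $D'\defeq D\lceil\log_2k\rceil$ times on a path of the binary form, and Theorem~\ref{thm:upper} gives the first claim. For the second, $\rho_*=5\sqrt2D'l>6D'l$, so the last display in that proof is at most zero. The reach probabilities of the information sets replacing one original set sum to at most $\lceil\log_2k\rceil$. Equation~\ref{eq:treeregret} therefore allows $R_1+R_2=\frac52|\I|D'\lceil\log_2k\rceil l$, and Theorem~\ref{thm:folk} gives the bound.
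\end{proof}

\subsection{CFR$^+$ Properties}\label{sec:lower}

We now show that unmodified CFR$^+$ can be slow. Near an interior equilibrium of a $3\times3$ game, its strategies combine two oscillations. Oscillation makes the stored values grow, and this growth usually damps the oscillation. We put one frequency just below twice the other, so that the growth also drives the slower oscillation and almost cancels the damping. The proof follows the classical method of averaging and normal forms (see Sanders et al., 2007), and we derive every estimate we use. Notation introduced in this subsection is local to it.

Fix $\epsilon\in(0,1/10]$. For a small $\tau>0$, to be chosen later, let
\[
\chi\defeq6-8\epsilon,\quad\Omega\defeq2-\tau^2/\chi,\quad c\defeq(1-\tau^2)^{-1/2},\quad\mu\defeq\Omega/c,\quad M\defeq\operatorname{diag}(1,\mu).
\]
We only consider $\tau$ for which $\Omega$ is irrational. Let $\gamma(v)\defeq v/\sqrt{1-\|v\|^2}$ on the open unit disc, $\theta^*\defeq(0,\tau)$, and $s^*\defeq\gamma(\theta^*)=(0,c\tau)$.

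Take an orthonormal basis $b_0=\one/\sqrt3,b_1,b_2$ of $\mathbb R^3$, and let $Pq\defeq(b_1\cdot q,b_2\cdot q)$. Policies $x,y$ on three actions have coordinates $s\defeq\sqrt3Px$ and $w\defeq\sqrt3Py$. The \emph{core game} is the $3\times3$ matrix game
\[
u(x,y)\defeq(s-s^*)\cdot Mw/\sqrt3.
\]
We take $\tau$ small enough that $s^*$ is a fully mixed policy. The uniform policy has $w=0$.

We describe the players' stored vectors $q_1,q_2$, with norms $\rho_1,\rho_2$, by
\[
\eta\defeq1/\rho_1,\quad\nu\defeq\rho_2/\rho_1,\quad\theta\defeq Pq_1/\rho_1-\theta^*,\quad\psi\defeq Pq_2/\rho_2,\quad\xi\defeq(\theta,\psi)\in\mathbb R^4.
\]
Then $s=\gamma(\theta^*+\theta)$ and $w=\gamma(\psi)$. We work where $\xi$ and $\eta$ are small and $|\ln\nu|\le1$. There all stored values are large, so Equation~\ref{eq:rm} involves no truncation. Constants in $O(\cdot)$ and $\Theta(\cdot)$ may depend on $\epsilon$, $\tau$, and the functions being expanded, but not on the state.

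Let $d\defeq Mw$ and $f\defeq-M(s-s^*)$. The two players' vectors $r$ in Equation~\ref{eq:rm} are
\begin{align}
d_1b_1+d_2b_2-(s\cdot d)b_0\qquad\text{and}\qquad f_1b_1+f_2b_2-(w\cdot f)b_0, \label{eq:coreregret}
\end{align}
and each is orthogonal to that player's stored vector. So an update of Player $p$ multiplies $\rho_p$ by $\sqrt{1+2\eta^2\lambda_p}$, where
\[
\lambda_1\defeq\frac{\|d\|^2+(s\cdot d)^2}{2},\qquad\lambda_2\defeq\frac{\|f\|^2+(w\cdot f)^2}{2\nu^2}.
\]
The updates of Player 1 and Player 2 also set, respectively,
\begin{align}
\theta^*+\theta\leftarrow\frac{\theta^*+\theta+\eta d}{\sqrt{1+2\eta^2\lambda_1}},\qquad\psi\leftarrow\frac{\psi+\eta f/\nu}{\sqrt{1+2\eta^2\lambda_2}}. \label{eq:map}
\end{align}
Let $\Delta$ denote the change over one iteration, in which Player 1 updates and then Player 2. Define the differential operators
\begin{gather*}
X\defeq d\cdot\partial_\theta,\qquad Y\defeq\nu^{-1}f\cdot\partial_\psi,\qquad V\defeq X+Y,\\
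W\defeq-\lambda_1(\theta^*+\theta)\cdot\partial_\theta-\lambda_2\psi\cdot\partial_\psi+(\lambda_2-\lambda_1)\nu\partial_\nu.
\end{gather*}

\begin{lemma}\label{lem:taylor}
For any smooth function $F(\xi,\nu)$,
\begin{gather*}
\Delta F=\eta VF+\eta^2\bigl(\tfrac12XVF+\tfrac12VYF+WF\bigr)+O(\eta^3),\\
\Delta(\eta F)=\eta^2VF+O(\eta^3),\qquad\Delta\ln\rho_p=\eta^2\lambda_p+O(\eta^3).
\end{gather*}
\end{lemma}
\begin{proof}
Let $W'$ and $W''$ be the parts of $W$ containing $\lambda_1$ and $\lambda_2$. Note that $d$ does not depend on $\theta$, and $f$ does not depend on $\psi$. By Taylor expansion of Equation~\ref{eq:map} and of the change in $\nu$, composing a function with the two updates acts as
\[
1+\eta X+\eta^2(\tfrac12X^2+W')\qquad\text{and}\qquad1+\eta Y+\eta^2(\tfrac12Y^2+W''),
\]
up to $O(\eta^3)$. Since $\Delta\eta=O(\eta^3)$, a full iteration acts as the product of these operators in the order written. The first claim follows from $X^2+2XY+Y^2=XV+VY$, and it implies the second. The third holds because Player 1's update changes $\lambda_2$ by $O(\eta)$.
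\end{proof}

Next we separate oscillation from drift. Expand in powers of $\xi$, and write $V=L+V_1+V_2+\cdots$ and $W=W_1+W_2+\cdots$. Here $L$ preserves the degree in $\xi$ of a homogeneous polynomial, while $V_n$ and $W_n$ raise it by $n$. We have $w=\psi+O(\|\psi\|^3)$ and
\begin{align}
s-s^*=\bigl(c\theta_1+c^3\tau\theta_1\theta_2,\ \ c^3\theta_2+\tfrac12c^3\tau\theta_1^2+\tfrac32c^5\tau\theta_2^2\bigr)+O(\|\theta\|^3). \label{eq:sexpand}
\end{align}
Let
\[
\zeta_1\defeq c^{1/2}\theta_1+\mathrm i\sqrt\nu\,\psi_1,\qquad\zeta_2\defeq c^{3/2}\theta_2+\mathrm i\sqrt\nu\,\psi_2,\qquad J_j\defeq|\zeta_j|^2.
\]
Then $L\zeta_j=-\mathrm i\omega_j\zeta_j$, with $\omega_1=\sqrt{c/\nu}$ and $\omega_2=\Omega\omega_1$.

Let $\avg F$ be the average of $F$ over the phases of $\zeta_1$ and $\zeta_2$. Monomials in $\zeta_j,\bar\zeta_j$ are eigenvectors of $L$. As $\Omega$ is irrational, the eigenvalue is zero only for products of $J_1$ and $J_2$. So $L$ has an inverse on homogeneous polynomials of average zero, and this inverse is smooth in $\nu$. All cubics have average zero, as do all polynomials that are odd in $\psi$.

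The quadratic parts of $\lambda_1$ and $\lambda_2$ are
\[
\ell_1=\tfrac12(\psi_1^2+\Omega^2\psi_2^2),\qquad\ell_2=\frac{c^2\theta_1^2+\mu^2c^6\theta_2^2}{2\nu^2}.
\]
Their averages are $\avg{\ell_1}=\Lambda\defeq(J_1+\Omega^2J_2)/(4\nu)$ and $\avg{\ell_2}=c\Lambda/\nu$. Finally, define
\begin{align}
G_j\defeq\avg{W_2J_j-W_1L^{-1}V_1J_j-V_1L^{-1}W_1J_j}, \label{eq:G}
\end{align}
which is a quadratic form in $(J_1,J_2)$ with coefficients depending on $\tau$ and $\nu$.

\begin{lemma}\label{lem:average}
For any integer $N\ge5$ there are functions $B_j=J_j+O(\|\xi\|^3+\eta\|\xi\|^2)$ and $n_p=\ln\rho_p+O(\eta)$ of the state, for $j,p\in\{1,2\}$, such that
\begin{align*}
\Delta B_j&=\eta^2G_j+O(\eta\|\xi\|^N+\eta^2\|\xi\|^5+\eta^3),\\
\Delta n_p&=\eta^2\avg{\ell_p}+O(\eta^2\|\xi\|^3+\eta^3).
\end{align*}
\end{lemma}
\begin{proof}
The operators $V$, $L$, and $L^{-1}$ exchange functions that are even in $\psi$ with functions that are odd in $\psi$. Start from the even polynomial $A_j=J_j$. The lowest degree part $E$ of $VA_j$ is odd, so we can replace $A_j$ by $A_j-L^{-1}E$. This is again even, and the replacement raises the lowest degree in $VA_j$. Repeating gives a polynomial
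\[
A_j=J_j-L^{-1}V_1J_j+O(\|\xi\|^4)
\]
for which $VA_j$ has no terms of degree below $N$. Both $VA_j$ and $XVA_j$ are then $O(\|\xi\|^N)$.

The lowest degree part of $WA_j$ is the cubic $W_1J_j$. Thus $WA_j-VL^{-1}W_1J_j$ starts at degree four, and its quartic part $H_j$ is the expression being averaged in Equation~\ref{eq:G}. With $C_j\defeq L^{-1}W_1J_j+L^{-1}(H_j-G_j)$, we get
\[
WA_j=VC_j+G_j+O(\|\xi\|^5).
\]
Now apply Lemma~\ref{lem:taylor} to
\[
B_j\defeq A_j-\eta\bigl(C_j+\tfrac12YA_j\bigr),\qquad n_p\defeq\ln\rho_p-\eta L^{-1}\bigl(\ell_p-\avg{\ell_p}\bigr).\qedhere
\]
\end{proof}

The effect of the near resonance appears in the coefficients of $G_j$.

\begin{lemma}\label{lem:limit}
As $(\tau,\nu)\to(0,1)$, the forms $G_1$ and $G_2$ converge coefficientwise to
\[
\frac{\chi-6}{16}J_1^2-2J_1J_2\qquad\text{and}\qquad-\frac{\chi+4}{8}J_1J_2-\frac32J_2^2.
\]
\end{lemma}
\begin{proof}
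In the limit $\zeta_j=\theta_j+\mathrm i\psi_j$. The two phases are independent, and
\[
\avg{\theta_j^2}=\avg{\psi_j^2}=\tfrac12J_j,\quad\avg{\theta_j\psi_j}=0,\quad\avg{\theta_j^2\psi_j^2}=\tfrac18J_j^2,\quad\avg{\theta_j^4}=\avg{\psi_j^4}=\tfrac38J_j^2.
\]
From the definition of $W$, we have $W_2J_j\to-(\psi_1^2+4\psi_2^2)\theta_j^2-\frac12(J_1+4J_2)\psi_j^2$. Hence
\begin{align}
\avg{W_2J_1}\to-\tfrac38J_1^2-2J_1J_2,\qquad\avg{W_2J_2}\to-\tfrac12J_1J_2-\tfrac32J_2^2. \label{eq:damping}
\end{align}
For the other terms, Equation~\ref{eq:sexpand} and $W_1=-\tau\ell_1\partial_{\theta_2}$ give
\[
V_1/\tau\to\hat V\defeq-\theta_1\theta_2\partial_{\psi_1}-(\theta_1^2+3\theta_2^2)\partial_{\psi_2},\qquad W_1/\tau\to\hat W\defeq-\tfrac12(\psi_1^2+4\psi_2^2)\partial_{\theta_2}.
\]
The eigenvalue of $L$ on $\zeta_1^2\bar\zeta_2$ is $-\mathrm i\omega_1\tau^2/\chi$. Apart from this monomial and its conjugate, all cubic monomials have eigenvalues bounded away from zero. In the limit $\zeta_1^2\bar\zeta_2=R+\mathrm iK$, where
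\[
R\defeq(\theta_1^2-\psi_1^2)\theta_2+2\theta_1\psi_1\psi_2,\qquad K\defeq2\theta_1\psi_1\theta_2-(\theta_1^2-\psi_1^2)\psi_2.
\]
So on cubics, $\tau^2L^{-1}$ converges to the operator $T$ that has $TR=-\chi K$ and $TK=\chi R$, and that vanishes on the other monomials in $\zeta_j,\bar\zeta_j$. Writing $\simeq$ for equality up to those other monomials,
\begin{align*}
\hat VJ_1&=-2\theta_1\psi_1\theta_2\simeq-K/2,&\hat WJ_1&=0,\\
\hat VJ_2&=-2(\theta_1^2+3\theta_2^2)\psi_2\simeq K/2,&\hat WJ_2&=-(\psi_1^2+4\psi_2^2)\theta_2\simeq R/4.
\end{align*}
We also have
\begin{align*}
\avg{\hat WR}&=-\tfrac12\avg{(\psi_1^2+4\psi_2^2)(\theta_1^2-\psi_1^2)}=\tfrac18J_1^2,\\
\avg{\hat VK}&=\avg{(\theta_1^2+3\theta_2^2)(\theta_1^2-\psi_1^2)-2\theta_1\theta_2(\theta_1\theta_2+\psi_1\psi_2)}=\tfrac14J_1^2-\tfrac12J_1J_2.
\end{align*}
The last two terms of Equation~\ref{eq:G} converge to $-\avg{\hat WT\hat VJ_j+\hat VT\hat WJ_j}$. For $j=1$ and $j=2$, this is
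\[
\tfrac\chi2\avg{\hat WR}=\tfrac\chi{16}J_1^2\qquad\text{and}\qquad-\tfrac\chi2\avg{\hat WR}+\tfrac\chi4\avg{\hat VK}=-\tfrac\chi8J_1J_2.
\]
Adding Equation~\ref{eq:damping} completes the proof.
\end{proof}

We can now fix the core game. Let $\kappa\defeq J_2/J_1$ and $\kappa_0\defeq\epsilon/40$. By Lemma~\ref{lem:limit} and $\chi=6-8\epsilon$, uniformly for $0\le\kappa\le2\kappa_0$,
\begin{align}
\frac{G_1}{J_1\Lambda}\to-\frac{2\epsilon+8\kappa}{1+4\kappa}\in[-2.4\epsilon,-2\epsilon],\qquad
\frac{G_2-\kappa G_1}{J_1\Lambda}\to-\frac{\kappa(5-6\epsilon-2\kappa)}{1+4\kappa}\le-4\kappa. \label{eq:ratios}
\end{align}
Choose $\beta\in(0,1/4)$ and then $\tau$ so that $\ln c\le\beta/4$, and so that both ratios are within $\kappa_0$ of their limits whenever $|\ln\nu|\le2\beta$. Take $B_j$ and $n_p$ from Lemma~\ref{lem:average} with $N\ge5+2/\epsilon$. Call a state \emph{slow} if
\begin{enumerate}
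\item[(a)] $\|\xi\|\le\eta^{\epsilon/4}$ and $|\ln\nu|\le2\beta$,
\item[(b)] $e^{-3\epsilon n_1}\le B_1\le e^{-\epsilon n_1}$,
\item[(c)] $B_2\le\kappa_0B_1$ and $|n_2-n_1|\le\beta$.
\end{enumerate}

\begin{lemma}\label{lem:slow}
For all sufficiently small $\eta$, an iteration of CFR$^+$ in the core game takes a slow state to a slow state. Moreover, $\Delta n_1=\Theta(e^{-2n_1}B_1)$ is positive, and $-3\epsilon\Delta n_1\le\Delta\ln B_1\le-\epsilon\Delta n_1$.
\end{lemma}
\begin{proof}
Here $o(1)$ is uniform over slow states as $\eta\to0$. By (a), $B_j=J_j+o(\|\xi\|^2)$. Together with (c), this gives
\[
B_1=\Theta(\|\xi\|^2),\qquad B_1/J_1=1+o(1),\qquad\kappa=B_2/B_1+o(1)\le2\kappa_0.
\]
By (b), $\|\xi\|^2=O(\eta^\epsilon)$ and $\eta^{3\epsilon}=O(\|\xi\|^2)$. Therefore $\|\xi\|^{N-5}=O(\eta)$ and, since $\epsilon\le1/10$, $\eta=O(\|\xi\|^5)$. The two errors in Lemma~\ref{lem:average} reduce to $O(\eta^2\|\xi\|^5)$ and $O(\eta^2\|\xi\|^3)$.

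As $\Lambda=\Theta(\|\xi\|^2)$, we get $\Delta n_1=(1+o(1))\eta^2\Lambda=\Theta(e^{-2n_1}B_1)$. We also get $\Delta B_j=o(B_1)$, and
\begin{align*}
\frac{\Delta\ln B_1}{\Delta n_1}&=\frac{G_1}{J_1\Lambda}+o(1)\in[-3\epsilon,-\epsilon]&&\text{by Eq.~\ref{eq:ratios}}\\
\frac{\Delta(B_2/B_1)}{\Delta n_1}&=\frac{G_2-\kappa G_1}{J_1\Lambda}+o(1)\le-4\frac{B_2}{B_1}+\kappa_0+o(1)&&\text{by Eq.~\ref{eq:ratios}}\\
\frac{\Delta(n_2-n_1)}{\Delta n_1}&=c\,e^{-(n_2-n_1)}-1+o(1)&&\text{by $\avg{\ell_2}=c\Lambda/\nu$.}
\end{align*}
The first line preserves (b). By the second, $B_2/B_1$ decreases whenever it is at least $\kappa_0/2$. By the third, $n_2-n_1$ moves toward zero whenever $|n_2-n_1|\ge\beta/2$. Both quantities change by $o(1)$ in an iteration, so (c) is preserved.

Finally, we have $\|\xi\|=O(\eta^{\epsilon/2})$ and $|\ln\nu|\le\beta+o(1)$. An iteration changes $\xi$, $\ln\nu$, and $\ln\eta$ by $O(\eta)$, so (a) is preserved.
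\end{proof}

It remains to reach a slow state from initial values of zero, and to turn growth of $\rho_1$ into exploitability.

\begin{theorem}\label{thm:lower}
For every $\epsilon>0$ there is a $4\times4$ matrix game with $l=1$ in which the output of CFR$^+$ has exploitability at least $t^{-1/2-\epsilon}$ for all sufficiently large $t$. The same holds if Equation~\ref{eq:linear} is replaced by the uniform average.
\end{theorem}
\begin{proof}
We may assume $\epsilon\le1/10$. For a large constant $\rho$, let $\hat q\in\mathbb R^3$ be the positive vector with norm $\rho$ and $\theta=(\rho^{-\epsilon},0)$. Let $\hat x$ be its policy, and $v_0\defeq\rho/\sqrt3-\hat x\cdot\hat q$. Add a fourth action for each player to the core game. For $a,b\le3$, set $u(a,4)\defeq4(\hat q_a+v_0)$, and let $u(4,b)$ be a constant below every core utility. Choose $u(4,4)$ so that row 4 has value $v_0-\one\cdot\hat q$ against the uniform policy on four actions.

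In the first iteration, rows $a\le3$ have values $\hat q_a+v_0$, and the four rows have mean value $v_0$. So Player 1 stores $(\hat q,0)$. Against $\hat x$, Player 2's first three actions have values $O(1)$, and the fourth has value $-4\rho/\sqrt3$. So Player 2 stores $\rho/\sqrt3+O(1)$ for each core action and zero for the fourth. At time 1 we therefore have
\[
\psi=O(1/\rho),\qquad\nu=1+O(1/\rho),\qquad B_1=(c+o(1))\rho^{-2\epsilon},\qquad B_2=o(B_1).
\]
This state is slow if $\rho$ is large enough.

The fourth actions are never played again. Row 4 is worse than the core rows against every core column. For any policy $x$ within distance $1/4$ of $\hat x$,
\[
u(x,4)=4\rho/\sqrt3+4(x-\hat x)\cdot\hat q\ge\rho,
\]
so column 4 is worse for Player 2 than the core columns. For large $\rho$, this covers every slow state with $\eta\le1/\rho$. Fix such a $\rho$. Since $\eta$ never increases, induction with Lemma~\ref{lem:slow} shows that from time 1 onward CFR$^+$ follows the core dynamics through slow states.

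By Lemma~\ref{lem:slow} and (b), $\Delta n_1$ is at least a constant times $e^{-(2+3\epsilon)n_1}$. So $e^{(2+3\epsilon)n_1}$ grows by at least a constant in each iteration, and for some $C>0$,
\begin{align}
\rho^t_1\ge C\,t^{1/(2+3\epsilon)}. \label{eq:growth}
\end{align}
For large $t$, consider the times $i\le t$ with $n^i_1\ge n^t_1-2$. By Lemma~\ref{lem:slow}, $B_1$ varies by a bounded factor over these times, so the increments $\Delta n_1$ are small and within a bounded factor of each other. The number of times with $n^i_1\in[n^t_1-2,n^t_1-1]$ is thus at least a constant times the number with $n^i_1\in(n^t_1-1,n^t_1]$. It follows that a fraction of the times $i<t$, bounded away from zero, have $\rho^i_1\le\rho^t_1/2$.

Let $Q^i\defeq b_2\cdot q^i_1=\rho^i_1(\tau+\theta^i_2)$. By Equation~\ref{eq:coreregret}, $Q^{i+1}-Q^i=\mu w^i_2$ for $i\ge1$. For some $C'>0$ and all large $t$,
\begin{align*}
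\mu\sum_{i=1}^{t-1}(i+1)w^i_2&=(Q^t-Q^1)+\sum_{i=1}^{t-1}(Q^t-Q^i)&&\text{by summation by parts}\\
&\ge\tau\sum_{i=1}^{t-1}(\rho^t_1-\rho^i_1)-o(t\rho^t_1)&&\text{by (a)}\\
&\ge C't\rho^t_1&&\text{by the previous paragraph.}
\end{align*}

Let $(\bar x,\bar y)$ be the output in Equation~\ref{eq:linear}. As $\bar x$ uses only core actions, Player 2 gets utility zero against it by mixing uniformly over the core columns. As $s^*$ is fully mixed, Player 1 has a fixed policy $x$ with $s-s^*=(0,s_0)$ and $s_0>0$. The initial strategy $y^0$ has weight $O(t^{-2})$, so
\[
\expl(\bar x,\bar y)\ge u(x,\bar y)\ge\frac{s_0}{\sqrt3}\cdot\frac{2C'\rho^t_1}{t+1}-O(t^{-2}).
\]
For the uniform average, $\mu\sum_{i=1}^{t-1}w^i_2=Q^t-Q^1=(\tau+o(1))\rho^t_1$ and $y^0$ has weight $1/t$. This again gives a lower bound of order $\rho^t_1/t$.

By Equation~\ref{eq:growth}, both bounds are at least a constant times $t^{-1+1/(2+3\epsilon)}$. This exponent is strictly greater than $-1/2-\epsilon$. Scaling the utilities so that $l=1$ leaves the CFR$^+$ strategies unchanged and only affects the constant.
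\end{proof}

\section{Conclusions}

The exponent in the bound of Burch et al.\ (2019) cannot be improved for CFR$^+$, even in matrix games with four actions. Their improvement term does lead to a better rate once the algorithm is arranged to use it. With two actions per decision, improvement pays for all growth in the stored values. Passing updated values up the tree makes this cancellation happen at every information set, whether or not it is reached, and extrapolation leaves enough gain to pay for the interaction between the players. The result is a $1/t$ bound in every finite two player zero-sum game with perfect recall.

Some questions remain. Our lower bound uses a different game for each $\epsilon$, and does not give a single game with rate exactly $t^{-1/2}$. Those games are carefully tuned, so they say little about typical performance. For look-ahead CFR$^+$, the proof covers uniform averaging only, and with zero initial values the constant depends logarithmically on the first non-zero stored values. We have not evaluated the variant experimentally.

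\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bowling, M., Burch, N., Johanson, M., \& Tammelin, O. (2015). Heads-up limit hold'em poker is solved. \emph{Science}, 347(6218), 145--149.

Burch, N., Moravcik, M., \& Schmid, M. (2019). Revisiting CFR$^+$ and alternating updates. \emph{Journal of Artificial Intelligence Research}, 64, 429--443.

Chakrabarti, D., Grand-Cl\'ement, J., \& Kroer, C. (2024). Extensive-form game solving via Blackwell approachability on treeplexes. arXiv:2403.04680.

Chambolle, A., \& Pock, T. (2011). A first-order primal-dual algorithm for convex problems with applications to imaging. \emph{Journal of Mathematical Imaging and Vision}, 40(1), 120--145.

Dewasurendra, P., \& Jayawardhana, S. (2026). Self-bounding regret matching+ in potential games and product-simplex optimization. arXiv:2608.17417.

Farina, G., Grand-Cl\'ement, J., Kroer, C., Lee, C.-W., \& Luo, H. (2023). Regret matching+: (In)stability and fast convergence in games. arXiv:2305.14709.

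Farina, G., Kroer, C., \& Sandholm, T. (2019a). Online convex optimization for sequential decision processes and extensive-form games. In \emph{AAAI}.

Farina, G., Kroer, C., \& Sandholm, T. (2019b). Optimistic regret minimization for extensive-form games via dilated distance-generating functions. In \emph{NeurIPS}.

Grand-Cl\'ement, J., \& Kroer, C. (2024). Solving optimization problems with Blackwell approachability. \emph{Mathematics of Operations Research}, 49(2).

Hoda, S., Gilpin, A., Pe\~na, J., \& Sandholm, T. (2010). Smoothing techniques for computing Nash equilibria of sequential games. \emph{Mathematics of Operations Research}, 35(2), 494--512.

Li, B., \& Huang, L. (2026). Why alternation speeds up counterfactual regret minimization? arXiv:2610.21970.

Liu, W., Jiang, H., Li, B., \& Li, H. (2022). Equivalence analysis between counterfactual regret minimization and online mirror descent. In \emph{ICML}. arXiv:2110.04961.

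Nan, T., Iyengar, G., Kroer, C., \& Das Gupta, S. (2026). AltGDA achieves global $O(1/T)$ ergodic convergence in matrix games. arXiv:2609.32995.

Nguyen, A. D., Anagnostides, I., Zhang, B. H., \& Sandholm, T. (2026). On the convergence of alternating regret matching algorithms. arXiv:2611.02521.

Sanders, J. A., Verhulst, F., \& Murdock, J. (2007). \emph{Averaging Methods in Nonlinear Dynamical Systems} (2nd ed.). Springer.

Sullins, M., \& Kash, I. A. (2026). IR-PRM+ with previous-utility prediction: Constant regret and best-iterate convergence. arXiv:2610.19016.

Tammelin, O. (2014). Solving large imperfect information games using CFR+. arXiv:1407.5042.

Zhang, B. H., Anagnostides, I., \& Sandholm, T. (2025). Scale-invariant regret matching and online learning with optimal convergence: Bridging theory and practice in zero-sum games. arXiv:2510.04407.

Zinkevich, M., Johanson, M., Bowling, M., \& Piccione, C. (2007). Regret minimization in games with incomplete information. In \emph{NIPS}.

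\endgroup
\end{document}
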